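\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\Cor}{\mathscr{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ksep}{\kappa_{\mathrm{sep}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{Multiplicative Properties of Product and Separable Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

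\begin{document}
\maketitle

\begin{abstract}
Jaques and Rahaman proved that the multiplicative domain of a tensor product of unital quantum channels splits, and deduced that the multiplicative index of a product channel is bounded in terms of its local dimensions. We extend the first result to arbitrary channels, where extra summands appear, and the second to separable channels, that is, to convex combinations of product channels. For local dimensions $d_1\geq\dots\geq d_n\geq 2$, we show that the largest multiplicative index of a unital separable channel equals $\sum_{i:\,d_i\geq i}d_i$ up to absolute constant factors. For $n$ systems of dimension $d$ this is $d\min\{n,d\}$, whereas the previous bound was $2d^n-2$. In particular, the index is bounded independently of the number of systems. For five or more qubits the largest index is exactly $6$. The proof rests on a bound for the number of consecutive conjugates of a subgroup needed to generate an invariant subgroup of a product of unitary groups. As applications we obtain a criterion for non-separability and a quantum Wielandt inequality for unital separable channels that is linear in the total dimension when the local dimensions are bounded.
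\end{abstract}

\section{Introduction}

A unital quantum channel $\Phi$ acts as a $*$-homomorphism on its multiplicative domain $\M_\Phi$, and the information stored in this algebra can be recovered by a unitary \cite{KS,CJK}. Under iteration the domains shrink,
\[\M_\Phi\supseteq\M_{\Phi^2}\supseteq\M_{\Phi^3}\supseteq\cdots,\]
until they reach the algebra generated by the peripheral eigenoperators. The number of steps this takes is the multiplicative index $\kappa(\Phi)$, introduced by Rahaman \cite{R1}.

Jaques and Rahaman \cite{JR} showed that $\kappa(\Phi)\leq 2D-2$ on $D\times D$ matrices, and gave examples of index $D-1$ and $D$. They also proved that $\M_{\Phi\otimes\Psi}=\M_\Phi\otimes\M_\Psi$ for unital channels. Hence a product of unital channels in dimensions at most $d$ has index at most $2d-2$, and a large index shows that a channel is not a product.

The corresponding problem for separable channels is raised in \cite[Section 3.5]{JR}. These are the channels that several parties can implement with shared randomness and no communication. Mixing can increase the index, so the splitting theorem gives no bound for them. The one case treated in \cite{JR} is that of two parties with unital components, one of which has trivial stabilized multiplicative domain. To our knowledge, the best general bound has remained $2D-2$, which is exponential in the number of parties. Later work has estimated a different stabilization time, that of the zero-error capacities. It is at most $D^2$ in general \cite{SRD}, and at most linear in the number of copies for tensor powers of a fixed GNS-symmetric channel \cite{FGRT}.

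We solve the problem for separable channels up to absolute constants. Let $\ksep(d_1,\dots,d_n)$ be the largest index of a unital separable channel with local dimensions $d_1\geq\dots\geq d_n\geq2$. The components of the mixture need not be unital. Our main result, Theorem \ref{thm:main}, is
\[\frac1{256}\sum_{i:\,d_i\geq i}d_i\ \leq\ \ksep(d_1,\dots,d_n)\ \leq\ C\sum_{i:\,d_i\geq i}d_i .\]
The sum is at most $d_1^2$. So the index is controlled by the local dimension alone, as it is for product channels, but with many parties the dependence is quadratic rather than linear. The upper bound uses the classification of finite simple groups, and we do not compute the absolute constant $C$. For qubits an elementary argument gives the exact value $\ksep(2,\dots,2)=6$ for all $n\geq5$ (Theorem \ref{thm:qubit}).

In Section \ref{sec:products} we remove unitality from the splitting theorem, and then reduce the study of separable channels to a question about compact groups. Section \ref{sec:groups} answers that question and can be read independently. Section \ref{sec:index} contains the examples that give the lower bound, the main theorem and the qubit case. Section \ref{sec:applications} gives two applications.

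\subsection{Background and Notation}

\begin{itemize}
\item $M_d$ is the algebra of complex $d\times d$ matrices, with operator norm $\|\cdot\|$ and Hilbert--Schmidt norm $\|\cdot\|_2$. A prime denotes the commutant, and $\Ad_u(x)=uxu^*$.
\item A channel is a completely positive trace preserving map $\Phi(x)=\sum_ja_jxa_j^*$ on $M_d$. Its Hilbert--Schmidt adjoint $\Phi^*$ is unital.
\item The multiplicative domain $\M_\theta$ of a linear map $\theta$ consists of all $x$ with $\theta(xy)=\theta(x)\theta(y)$ and $\theta(yx)=\theta(y)\theta(x)$ for every $y$. For a unital channel, $\M_{\Phi^\infty}=\bigcap_k\M_{\Phi^k}$, and $\kappa(\Phi)$ is the least $k\geq1$ with $\M_{\Phi^k}=\M_{\Phi^\infty}$.
\item A channel on $M_{d_1}\otimes\dots\otimes M_{d_n}$ is \emph{separable} if it is a finite sum
\begin{equation}\label{eq:sep}
\Phi=\sum_s\lambda_s\,\Phi_{s,1}\otimes\dots\otimes\Phi_{s,n},\qquad\lambda_s>0,\quad\sum_s\lambda_s=1,
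\end{equation}
where the $\Phi_{s,i}$ are channels. This is the convention of \cite{JR}; it is more restrictive than having product Kraus operators. If each $\Phi_{s,i}$ is a unitary conjugation, we call $\Phi$ a \emph{mixture of product unitaries}.
\item The constants $C,c_0,c_1,\dots$ and those implied by $O(\cdot)$ are absolute.
\end{itemize}

We use three known results.

\begin{theorem}[See \cite{Choi}]\label{thm:choi}
For a unital completely positive map $\theta$, the set $\M_\theta$ is a unital $*$-algebra, and it consists of the $x$ with $\theta(x^*x)=\theta(x)^*\theta(x)$ and $\theta(xx^*)=\theta(x)\theta(x)^*$. If $\theta$ is a convex combination, with positive coefficients, of unital completely positive maps $\theta_s$, then every $x\in\M_\theta$ satisfies $x\in\M_{\theta_s}$ and $\theta_s(x)=\theta(x)$ for all $s$.
\end{theorem}

\begin{theorem}[See \cite{Kribs,KS,R1}]\label{thm:md}
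For a unital channel with Kraus operators $a_j$,
\[\M_\Phi=\{x:\|\Phi(x)\|_2=\|x\|_2\}=\Fix(\Phi^*\Phi)=\{a_i^*a_j\}'.\]
Moreover, $x\in\M_{\Phi^k}$ if and only if $\Phi^j(x)\in\M_\Phi$ for $0\leq j<k$.
\end{theorem}

\begin{lemma}[{See \cite[Section 3.1]{JR}}]\label{lem:chain}
A strictly decreasing chain of unital $*$-subalgebras of $M_d$ has at most $2d-1$ terms.
\end{lemma}

\section{Multiplicative Domains of Products and Their Mixtures}\label{sec:products}

\subsection{Splitting Without Unitality}

For any channel put $\Cor_\Phi=\{a_i^*a_j\}'$. This is the correctable algebra of \cite{BKK}; the relation between error correction and multiplicative domains is studied in \cite{CJK,JK}. We locate the multiplicative domains of all positive multiples of $\Phi$ inside it.

\begin{lemma}\label{lem:scaled}
For $\lambda>0$, the algebra $\M_{\Phi/\lambda}$ is the sum of the blocks $z\Cor_\Phi$, where $z$ runs over the minimal central projections of $\Cor_\Phi$ for which $\Phi(z)/\lambda$ is a projection.
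\end{lemma}
\begin{proof}
Take the $a_j$ linearly independent, so that $\sum_jb_jya_j^*$ vanishes for all $y$ only if every $b_j=0$. Then $x\in\M_{\Phi/\lambda}$ if and only if
\[\lambda a_jx=\Phi(x)a_j\quad\text{and}\quad\lambda xa_j^*=a_j^*\Phi(x)\qquad\text{for all }j.\]
These equations give $\lambda a_i^*a_jx=a_i^*\Phi(x)a_j=\lambda xa_i^*a_j$, so they force $x\in\Cor_\Phi$. For $x\in\Cor_\Phi$ we have $\Phi(x)a_j=\Phi(1)a_jx$, and the equations become $qx=xq=0$, where $q=\sum_ja_j^*(\Phi(1)-\lambda)^2a_j$. As $q$ commutes with $\Cor_\Phi$, the set $\M_{\Phi/\lambda}$ is an ideal of $\Cor_\Phi$.

A central projection $z$ lies in this ideal exactly when $\Phi(1)-\lambda$ vanishes on the ranges of all the $a_jz$, that is, on the range of $\Phi(z)$. Since $\Phi(z)^2=\Phi(1)\Phi(z)$, this says that $\Phi(z)^2=\lambda\Phi(z)$.
\end{proof}

\begin{theorem}\label{thm:split}
For any two channels,
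\[\M_{\Phi\otimes\Psi}=\bigoplus_{\lambda>0}\M_{\Phi/\lambda}\otimes\M_{\lambda\Psi}.\]
In particular, $\M_{\Phi\otimes\Psi}=\M_\Phi\otimes\M_\Psi$ as soon as one of the two channels is unital.
\end{theorem}
\begin{proof}
The span of the $a_i^*a_j$ contains $1$, and likewise for $\Psi$. As in \cite{JR}, the commutation theorem therefore gives $\Cor_{\Phi\otimes\Psi}=\Cor_\Phi\otimes\Cor_\Psi$. The minimal central projections of this algebra are the products $z_1\otimes z_2$ of those of the factors. The positive matrices $\Phi(z_1)$ and $\Psi(z_2)$ are nonzero. Hence their tensor product is a projection exactly when $\Phi(z_1)/\lambda$ and $\lambda\Psi(z_2)$ are projections for some, necessarily unique, $\lambda>0$. Now apply Lemma \ref{lem:scaled}. If $\Phi$ is unital, then $q=(1-\lambda)^2\,1$ in the proof of that lemma, so only $\lambda=1$ contributes.
\end{proof}

The extra summands do occur. On $M_3$, let $p$ be a rank one projection and put
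\[\Psi(x)=\tfrac12\Tr(px)(1-p)+\Tr((1-p)x)\,p.\]
Then $\Cor_\Psi$ is spanned by $p$ and $1-p$, which correspond to $\lambda=1/2$ and $\lambda=2$. So $\M_\Psi=0$, while $\M_{\Psi\otimes\Psi}$ is spanned by $p\otimes(1-p)$ and $(1-p)\otimes p$.

\subsection{Reduction to Mixtures of Product Unitaries}

Fix a unital channel $\Phi$ of the form \eqref{eq:sep}. For $k\geq0$, let $\A_{k,i}\subseteq M_{d_i}$ be the algebra generated by the slices $(\id\otimes f)(x)$, where $x\in\M_{\Phi^k}$ and $f$ is a linear functional on the tensor product of the other factors. These unital $*$-algebras decrease with $k$, and
\[\A_{0,i}=M_{d_i},\qquad\M_{\Phi^k}\subseteq\A_{k,1}\otimes\dots\otimes\A_{k,n}.\]

\begin{lemma}\label{lem:slice}
For all $k,s,i$, the map $\theta=\Phi_{s,i}^*$ satisfies $\A_{k+1,i}\subseteq\theta(\A_{k,i}\cap\M_\theta)$.
\end{lemma}
\begin{proof}
Let $x\in\M_{\Phi^{k+1}}$ and $y=\Phi(x)$. By Theorem \ref{thm:md}, $y\in\M_{\Phi^k}$, $\Phi^*(y)=x$ and $y\in\M_{\Phi^*}$. Put $\Theta=\bigotimes_{j\neq i}\Phi_{s,j}^*$. By Theorem \ref{thm:choi}, $y\in\M_{\theta\otimes\Theta}$ and $(\theta\otimes\Theta)(y)=x$.

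Given $f$, let $z=(\id\otimes(f\circ\Theta))(y)\in\A_{k,i}$. Then $\theta(z)=(\id\otimes f)(x)$, and for $a\in M_{d_i}$,
\[\theta(za)=(\id\otimes f)(\theta\otimes\Theta)\big(y(a\otimes1)\big)=(\id\otimes f)\big(x(\theta(a)\otimes1)\big)=\theta(z)\theta(a).\]
In the same way $\theta(az)=\theta(a)\theta(z)$. Thus the algebra $\theta(\A_{k,i}\cap\M_\theta)$ contains every generator of $\A_{k+1,i}$.
\end{proof}

\begin{lemma}\label{lem:compress}
Let $E$ be the trace preserving conditional expectation onto a unital $*$-algebra containing $\M_{\Phi^r}$. If $E\Phi=E\Phi E$, then $\kappa(\Phi)\leq\kappa(E\Phi)+r$.
\end{lemma}
\begin{proof}
We have $(E\Phi)^k=E\Phi^k$ for $k\geq1$. This map preserves $\|x\|_2$ exactly when $x\in\M_{\Phi^k}$ and $\Phi^k(x)$ is in the range of $E$. Hence
$\M_{\Phi^{k+r}}\subseteq\M_{(E\Phi)^k}\subseteq\M_{\Phi^k}$.
The two chains therefore have the same intersection, and taking $k=\kappa(E\Phi)$ proves the claim.
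\end{proof}

\begin{prop}\label{prop:reduce}
There is a mixture of product unitaries $\Psi$ on the same tensor product such that $\kappa(\Phi)\leq\kappa(\Psi)+2\max_id_i-2$.
\end{prop}
\begin{proof}
Fix $i$. By Lemma \ref{lem:chain}, $\A_{k,i}=\A_{k+1,i}$ for some $k\leq2d_i-2$. Call this algebra $\A_i$. Comparing dimensions in Lemma \ref{lem:slice} shows that every $\Phi_{s,i}^*$ restricts to a $*$-automorphism of $\A_i$.

These automorphisms permute the simple summands of $\A_i$. Let $\rho$ be the vector listing the rank of a minimal projection in each summand. Since $\Phi^*$ preserves the trace, so does $\sum_s\lambda_s\Phi_{s,i}^*$. Thus $\rho$ is a convex combination of the corresponding rearrangements of $\rho$. They all have the same Euclidean norm, so they all equal $\rho$. Consequently there are unitaries $u_{s,i}\in M_{d_i}$ with $\Phi_{s,i}^*(a)=u_{s,i}^*au_{s,i}$ for $a\in\A_i$.

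The expectation $E_i$ onto $\A_i$ is the average of $\Ad_u$ over the unitary group of $\A_i'$. By Carath\'eodory's theorem it is a finite mixture of unitary conjugations. Put $E=\bigotimes_iE_i$ and $\Psi_0=\sum_s\lambda_s\bigotimes_i\Ad_{u_{s,i}}$. Then $\Phi^*E=\Psi_0^*E=E\Phi^*E$. Taking adjoints gives $E\Phi=E\Psi_0=E\Phi E$, so $\Psi=E\Phi$ is a mixture of product unitaries. Lemma \ref{lem:compress} applies with $r=2\max_id_i-2$.
\end{proof}

For a mixture of unitaries, the multiplicative domains are the commutants of an increasing sequence of groups.

\begin{lemma}\label{lem:mixed}
Let $\Psi=\sum_s\lambda_s\Ad_{u_s}$ be a mixture of unitary conjugations with all $\lambda_s>0$. Put $w=u_1$, and let $H$ be the closed group generated by the $u_s^*u_t$. Then
\[\M_{\Psi^k}=\big(H\cup w^{-1}Hw\cup\dots\cup w^{-(k-1)}Hw^{k-1}\big)'.\]
\end{lemma}
\begin{proof}
By Theorem \ref{thm:md}, $\M_\Psi=H'$, and $\Psi=\Ad_w$ on this algebra. So $x\in\M_{\Psi^k}$ if and only if $w^jxw^{-j}\in H'$ for $0\leq j<k$.
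\end{proof}

\section{Generation by Consecutive Conjugates}\label{sec:groups}

In this section groups are compact Lie groups, possibly finite, and homomorphisms are continuous. Subgroups, including generated subgroups, are closed. A \emph{simple} group is a nonabelian finite simple group or a connected compact simple Lie group with trivial centre. A \emph{semisimple} group is a finite direct product of simple groups. Its subnormal subgroups are its subproducts.

For a finite group, $\ell(G)$ is the largest number of strict inclusions in a chain of subgroups. It satisfies $\ell(G)\leq\log_2|G|$ and $\ell(G)\leq\ell(N)+\ell(G/N)$.

\subsection{The Generation Time}

\begin{definition}
Let $\alpha$ be an automorphism of $G$. For a subgroup $H$, let $H_k$ be generated by $H,\alpha(H),\dots,\alpha^{k-1}(H)$, with $H_0=1$, and let $H_\infty$ be generated by all the $H_k$. Call $H$ \emph{generating} if $H_\infty=G$. The \emph{generation time} $\tau(G,\alpha)$ is the least $k\in\{0,1,\dots,\infty\}$ such that $H_k=G$ for every generating $H$.
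\end{definition}

``Invariant'' always refers to $\alpha$. We use the same letter for induced automorphisms, and omit it when it is clear. If $H_k=H_{k+1}$, then $H_k=H_\infty$. So the $H_k$ increase strictly until they reach $H_\infty$.

\begin{lemma}\label{lem:tau}
\begin{enumerate}
\item If $G$ is finite, then $\tau(G)\leq\ell(G)$.
\item $\tau(G,\alpha)\leq m\,\tau(G,\alpha^m)$. In particular, $\tau(G,\alpha)\leq m$ if $\alpha^m=\id$.
\item If $N$ is an invariant normal subgroup, then $\tau(G/N)\leq\tau(G)\leq\tau(G/N)+\tau(N)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from the strict increase. For (2), note that if $H$ is generating for $\alpha$, then $H_m$ is generating for $\alpha^m$. The first inequality in (3) follows by taking preimages.

For the second, we may assume that $t=\tau(G/N)$ and $r=\tau(N)$ are finite and positive. Let $H$ be generating, and put $F=H_t$ and $B=F_2\cap N$. Then $FN=\alpha(F)N=G$. We claim that
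\[F_{j+1}\cap N=B_j\qquad(j\geq1).\]
This holds for $j=1$. Assume it for $j$. Both $F_{j+1}$ and $\alpha(F_{j+1})$ contain $\alpha(F)$, so
\[F_{j+1}=\alpha(F)B_j,\qquad\alpha(F_{j+1})=\alpha(F)\alpha(B_j),\]
and $\alpha(F)$ normalizes $B_j$ and $\alpha(B_j)$. It therefore normalizes $B_{j+1}$, and $F_{j+2}=\alpha(F)B_{j+1}$. Since $\alpha(F)\cap N\subseteq B$, intersecting with $N$ gives the claim for $j+1$.

The compact set $\alpha(F)B_\infty$ contains every $F_j$, so it equals $G$. Intersecting with $N$ gives $B_\infty=N$. Hence $B_r=N$, and $H_{t+r}=F_{r+1}=G$.
\end{proof}

We also need a standard form of Goursat's lemma.

\begin{lemma}\label{lem:goursat}
Let $K$ be a subgroup of a product $S_1\times\dots\times S_t$ of simple groups.
\begin{enumerate}
\item If each projection of $K$ is trivial or onto, then $K$ projects isomorphically onto a subproduct.
\item If each projection is onto and $K$ is proper, then the projection of $K$ to some $S_i\times S_j$ is the graph of an isomorphism.
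\end{enumerate}
\end{lemma}
\begin{proof}
Choose a minimal set $J$ of coordinates on which the projection is injective. For $j\in J$, the kernel of the projection to $J\setminus\{j\}$ maps onto a nontrivial normal subgroup of $S_j$, hence onto $S_j$. This proves (1). For (2), take $i\notin J$. The surjection $K\cong\prod_{j\in J}S_j\to S_i$ factors through a single $S_j$.
\end{proof}

\subsection{Series of Small Weight}

We now show that, apart from an abelian normal subgroup, every subgroup of $U(d)$ is built from periodic and semisimple pieces of total size $O(d)$. The reduction to primitive groups and the analysis of their minimal normal subgroups follow the usual approach to Jordan's theorem; see \cite{Collins}. Here we must also keep track of the order of an automorphism on each piece.

For a simple group $S$, let $\beta(S)\geq2$ be the least $b$ such that $S$ embeds in $PU(b)$. For a semisimple group, let $\beta$ be the sum of these numbers over the simple factors. We use the following facts.
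\begin{itemize}
\item[(F1)] There is $c_0\geq1$ such that $|\Out(S)|\leq c_0\beta(S)$ for every simple $S$, and $\ell(S)\leq c_0\beta(S)$ for every finite simple $S$.
\item[(F2)] For a prime $p$, elements of $Sp_{2a}(p)$ have order at most $4p^a$.
\item[(F3)] A chain of connected subgroups of $SU(b)$ has at most $2b-2$ strict inclusions.
\end{itemize}
Fact (F1) is our only use of the classification. For alternating groups, $\ell(\Alt(m))<3m/2$ by \cite{CST}, the outer automorphism group has order at most $4$, and $\beta(\Alt(m))\geq m-2$ for $m\geq9$. For a group of Lie type of rank $r$ over $\F_q$, we have $\log|S|=O(r^2\log q)$ and $|\Out(S)|=O(r\log q)$, while $r\log q=O(\log\beta(S))$ by \cite{LS}. See \cite[Chapter 5]{KL} for these orders and degrees. The sporadic groups only affect the constant, and $|\Out(S)|\leq6$ for connected $S$. Fact (F2) follows from the bound $p^{a+1}/(p-1)$ for orders in the projective group \cite[Lemma 2.10]{GMPS}. Fact (F3) is part of \cite[Theorem 1]{BLS}.

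\begin{definition}
Let $m$ be a positive integer. The pair $(G,\alpha)$ is a \emph{layer of weight $m$} if one of the following holds:
\begin{itemize}
\item $G$ is finite, and both $\ell(G)$ and the order of $\alpha$ are at most $m$ (a periodic layer);
\item $G$ is semisimple and $\beta(G)\leq m$ (a semisimple layer).
\end{itemize}
In general, $\omega(G,\alpha)$ is the least total weight of a series
\[G=G^0\trianglerighteq G^1\trianglerighteq\dots\trianglerighteq G^r=1\]
of invariant subgroups, each normal in the preceding one, whose quotients are layers. It is $0$ for the trivial group, and $\infty$ if there is no such series. We write $\omega(G)$ for the supremum of $\omega(G,\alpha)$ over inner automorphisms $\alpha$.
\end{definition}

Clearly $\omega(G,\alpha)\leq\omega(G/N,\alpha)+\omega(N,\alpha)$ for an invariant normal subgroup $N$. By (F1),
\begin{equation}\label{eq:length}
\ell(G)\leq c_0\,\omega(G)\qquad\text{for finite }G.
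\end{equation}

\begin{lemma}\label{lem:product}
Let $\alpha$ be an automorphism of $G_1\times\dots\times G_m$ that permutes the factors, and let $r_i$ be the length of the cycle containing $G_i$. Let $K$ be an invariant subgroup whose projection to each $G_i$ is subnormal. Then
\[\omega(K,\alpha)\leq\sum_i\omega(G_i,\alpha^{r_i}).\]
\end{lemma}
\begin{proof}
The image and the kernel of the projection of $K$ to the factors of one cycle again have subnormal projections. By induction we may therefore assume that there is a single cycle, in which case all terms of the sum are equal.

Take an optimal series $(G_1^j)$ for $(G_1,\alpha^m)$, and put $K^j=K\cap\prod_{r=0}^{m-1}\alpha^r(G_1^j)$. These groups are invariant, and $K^j/K^{j+1}$ embeds in a product of $m$ copies of the layer $Q=G_1^j/G_1^{j+1}$. Let $\mu$ be the weight of $Q$.

If $Q$ is periodic, then $K^j/K^{j+1}$ is a periodic layer of weight $m\mu$. Suppose that $Q$ is semisimple. As $K^j$ is subnormal in $K$, its projections are subnormal in the $G_i$, hence also in the groups $\alpha^r(G_1^j)$. By Lemma \ref{lem:goursat}(1), $K^j/K^{j+1}$ is isomorphic to a subproduct of $Q^m$. So it is a semisimple layer of weight $m\mu$.
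\end{proof}

\begin{lemma}\label{lem:socle}
Let $P$ have a semisimple normal subgroup $X$ with trivial centralizer, and let $Q$ be the permutation group induced by $P$ on the simple factors of $X$. Then $\omega(P)\leq(1+c_0)\beta(X)+\omega(Q)$.
\end{lemma}
\begin{proof}
Let $K$ be the kernel of $P\to Q$, and let $\alpha$ be inner. The group $K/X$ embeds in $\prod_j\Out(S_j)$, where the $S_j$ are the factors of $X$. Consider a cycle of $r$ factors isomorphic to $S$. Then $\alpha^r$ acts on each copy of $\Out(S)$ by an inner automorphism. So every invariant subgroup of $\Out(S)^r$ is a periodic layer of weight $r|\Out(S)|$. Taking the cycles one at a time gives $\omega(K/X,\alpha)\leq c_0\beta(X)$. Finally, $\omega(X,\alpha)\leq\beta(X)$.
\end{proof}

\begin{lemma}\label{lem:perm}
There is $c_1$ such that $\omega(\Gamma)\leq c_1(m-1)$ for every $\Gamma\leq\Sym(m)$.
\end{lemma}
\begin{proof}
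Take $c_1=\max\{6,2+2c_0\}$ and use induction on $m$, the case $m=1$ being trivial. If $\Gamma$ is intransitive, apply Lemma \ref{lem:product} to the groups induced on its orbits.

Suppose that $\Gamma$ is transitive and preserves a partition into $r$ blocks of size $b$, with $1<b<m$. Let $P_i$ be the group induced on the $i$th block by its stabilizer. The kernel of the action on the blocks lies in $\prod_iP_i$ and has normal projections. An element of $\Gamma$ permutes the $P_i$, and any power of it that fixes the $i$th block induces an inner automorphism of $P_i$. Lemma \ref{lem:product} gives
\[\omega(\Gamma)\leq c_1(r-1)+rc_1(b-1)=c_1(m-1).\]

Now let $\Gamma$ be primitive. If it has an abelian minimal normal subgroup $V$, then $|V|=m=p^a$ and $\Gamma/V\leq GL_a(p)$. Elements of $GL_a(p)$ have order less than $m$, and $\ell(\Gamma/V)\leq a^2\log_2p\leq2m$. The periodic layers $V$ and $\Gamma/V$ give $\omega(\Gamma)\leq3m\leq c_1(m-1)$.

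Otherwise the socle $X$ is semisimple with trivial centralizer. Decompose the permutation representation of $X$ into irreducibles. Each is a tensor product of representations of the simple factors, and each factor acts nontrivially in at least one of them. A product of integers greater than $1$ is at least their sum, so $\beta(X)\leq m$. In particular $X$ has at most $m/2$ factors, and Lemma \ref{lem:socle} gives
\[\omega(\Gamma)\leq(1+c_0)m+c_1(m/2-1)\leq c_1(m-1).\qedhere\]
\end{proof}

Call $P\leq U(b)$ \emph{primitive} if there is no orthogonal decomposition of $\C^b$ into two or more nonzero subspaces that are permuted by $P$. We write $\T$ for the group of unitary scalars.

\begin{lemma}\label{lem:primitive}
If $P\leq U(b)$ is primitive and contains $\T$, then $\omega(P/\T)=O(b)$.
\end{lemma}
\begin{proof}
The $*$-algebra spanned by a normal subgroup of $P$ is a factor, because $P$ permutes its minimal central projections. In particular, abelian normal subgroups of $P$ are scalar. Put $\bar P=P/\T$. For commuting $g,h\in\bar P$, let $e(g,h)\in\T$ be the commutator of their lifts. It is multiplicative in each variable and invariant under conjugation.

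Consider a normal subgroup of $\bar P$ of the form
\[X=V\times S_1\times\dots\times S_t,\]
where $V$ is finite abelian of squarefree exponent and the $S_j$ are simple. The radical of $e$ on $V$ lifts to an abelian normal subgroup of $P$, so it is trivial. Thus $V=\prod_p\F_p^{2a_p}$, over the primes dividing $|V|$, and $e$ gives a symplectic form on each of these spaces.

The $S_j$ have no nontrivial one-dimensional characters, so the algebras spanned by the lifts of $V,S_1,\dots,S_t$ commute with each other. Together they generate a factor, so each is a factor. The first has dimension $|V|$, since lifts of distinct elements of $V$ transform by distinct characters under conjugation by $V$. The algebra belonging to $S_j$ is a matrix algebra of size at least $\beta(S_j)$. The tensor product of all these algebras embeds in $M_b$, and hence
\begin{equation}\label{eq:degree}
\sum_pp^{a_p}+\sum_j\beta(S_j)\leq\prod_pp^{a_p}\prod_j\beta(S_j)\leq b.
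\end{equation}

Choose $X$ to maximize the middle term. Every nontrivial normal subgroup of $\bar P$ contains a minimal one, by the descending chain condition. A minimal normal subgroup is finite or connected. It is not a torus, since the elements of order at most two in a torus form a characteristic subgroup. It is therefore elementary abelian or semisimple. By the choice of $X$, every nontrivial normal subgroup of $\bar P$ meets $X$ nontrivially.

The map $g\mapsto e(g,\cdot)$ sends the centralizer of $X$ to the dual group of $V$. Its kernel is normal in $\bar P$ and meets $X$ trivially. So the map is injective, and the centralizer of $X$ is $V$.

Let $N$ be the centralizer of $S_1\times\dots\times S_t$ in $\bar P$. Lemmas \ref{lem:socle} and \ref{lem:perm} and inequality \eqref{eq:degree} give $\omega(\bar P/N)=O(b)$. The group $N/V$ acts faithfully on $V$, so it embeds in $\prod_pSp_{2a_p}(p)$. Filter $N/V$ and $V$ one prime at a time. By (F2), an inner automorphism $\alpha$ of $\bar P$ has order at most $4p^{a_p}$ on each of the two quotients belonging to $p$. Each of them has length at most $4a_p^2\log_2p\leq8p^{a_p}$. Hence $\omega(N,\alpha)\leq16b$ by \eqref{eq:degree}.
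\end{proof}

\begin{prop}\label{prop:structure}
Every subgroup $\Gamma\leq U(d)$ has an abelian normal subgroup $A$ with $\omega(\Gamma/A)=O(d)$.
\end{prop}
\begin{proof}
Choose an orthogonal decomposition $\C^d=W_1\oplus\dots\oplus W_m$ into nonzero subspaces permuted by $\Gamma$, with $m$ as large as possible. Let $P_i\leq U(W_i)$ be generated by $\T$ and the restriction of the stabilizer of $W_i$. Each $P_i$ is primitive, since a decomposition of $W_i$ could be transported along the orbit of $W_i$ to increase $m$.

Let $K$ consist of the elements of $\Gamma$ that preserve every $W_i$, and let $A$ consist of those that act as a scalar on every $W_i$. Then $\Gamma/K\leq\Sym(m)$, and $K/A$ embeds in $\prod_iP_i/\T$ with normal projections. As before, an element of $\Gamma$ permutes these factors, and a power of it that preserves $W_i$ acts on $P_i/\T$ by an inner automorphism. Lemmas \ref{lem:product}, \ref{lem:perm} and \ref{lem:primitive} give $\omega(\Gamma/A)\leq c_1m+\sum_iO(\dim W_i)=O(d)$.
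\end{proof}

\subsection{Semisimple Groups}

A connected simple group has chains of subgroups of every finite length, so Lemma \ref{lem:tau}(1) has no direct analogue for it. Instead we use the classical argument of Frobenius from the proof of Jordan's theorem, which we recall.

\begin{lemma}\label{lem:frobenius}
In a finite subgroup of $U(b)$, any two elements $g,h$ with $\|g-1\|,\|h-1\|<1/2$ commute.
\end{lemma}
\begin{proof}
Put $h_0=h$ and $h_{j+1}=gh_jg^{-1}h_j^{-1}$. Then $\|h_{j+1}-1\|\leq2\|g-1\|\,\|h_j-1\|$, so $h_j=1$ for large $j$. Suppose that $g$ commutes with $h_{j+1}$. Then it commutes with $h_jgh_j^{-1}$. For each spectral projection $p$ of $g$, the projections $p$ and $h_jph_j^{-1}$ commute and are at distance less than $1$, so they are equal. Thus $g$ commutes with $h_j$, and we can descend to $j=0$.
\end{proof}

\begin{lemma}\label{lem:simple}
There is $c_2\geq1$ such that $\tau(S,\alpha)\leq c_2\beta(S)$ for every simple group $S$ and every automorphism $\alpha$.
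\end{lemma}
\begin{proof}
For finite $S$ this follows from (F1). Let $S$ be connected. By Lemma \ref{lem:tau}(2), at the cost of a factor $6$ we may assume that $\alpha$ is inner. Embed $S$ in $PU(b)$ with $b=\beta(S)$, and let $G$ be the identity component of its preimage in $SU(b)$. By the minimality of $b$, the group $G$ is irreducible. By Lemma \ref{lem:tau}(3), it suffices to bound $\tau(G,\Ad_w)$ for $w\in G$.

Let $H$ be generating. A subgroup or subalgebra normalized by $H$ and $w$ is then normalized by $G$. When $H_k$ is finite, let $\B_k$ be the $*$-algebra generated by $\{g\in H_k:\|g-1\|<1/2\}$. It is commutative by Lemma \ref{lem:frobenius}. We divide the indices $k\geq1$ with $H_k\neq G$ into three classes, and show that each class has $O(b)$ members.

\emph{(i) $H_k$ is finite and $\B_k=\C1$.} By Proposition \ref{prop:structure} and \eqref{eq:length}, $H_k$ has an abelian normal subgroup $A$ with $\ell(H_k/A)=O(b)$. Diagonalize $A$ and divide the circle into $13$ equal arcs, each of length less than $1/2$. If the corresponding diagonal entries of $g,h\in A$ lie in the same arcs, then $\|g^{-1}h-1\|<1/2$, so $g^{-1}h$ is one of the $b$ scalars in $SU(b)$. Hence $|A|\leq b\,13^b$, and $k\leq\ell(H_k)=O(b)$.

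\emph{(ii) $H_k$ is finite and $\B_k\neq\C1$.} Suppose that $H_{k+1}$ is finite too. It is clear that $\B_{k+1}$ contains $\B_k$ and $w\B_kw^*$. If $\B_{k+1}=\B_k$, then $w$ and $H$ normalize $\B_k$, and so does $G$. Being connected, $G$ fixes each minimal projection of $\B_k$, contrary to irreducibility. So the commutative algebras $\B_k$ increase strictly in this class, which has fewer than $b$ members.

\emph{(iii) $H_k$ is infinite.} If the identity components $H_k^\circ$ and $H_{k+1}^\circ$ are equal, then $w$ and $H$ normalize $H_k^\circ$. It is then a nontrivial connected normal subgroup of $G$, so it equals $G$. Thus the identity components increase strictly in this class, and (F3) applies.
\end{proof}

The next bound depends only on the largest orbit of factors, and not on the number of orbits.

\begin{lemma}\label{lem:semisimple}
Let $X$ be semisimple. Suppose that $\beta(Y)\leq m$ whenever $Y$ is the product of one $\alpha$-orbit of simple factors. Then $\tau(X,\alpha)\leq4c_2m$.
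\end{lemma}
\begin{proof}
Let $Y\cong S^r$ be such a product. The automorphism $\alpha^r$ preserves each factor. By Lemmas \ref{lem:tau}(3) and \ref{lem:simple}, its generation time on a product of at most two factors is at most $2c_2\beta(S)$. By Lemma \ref{lem:goursat}(2), the same bound holds on $Y$. Hence $\tau(Y,\alpha)\leq2c_2r\beta(S)\leq2c_2m$.

A product of at most two orbits therefore has generation time at most $4c_2m$. Every pair of simple factors lies in such a product, so Lemma \ref{lem:goursat}(2) finishes the proof.
\end{proof}

Together with Lemma \ref{lem:tau}, this gives
\begin{equation}\label{eq:tauomega}
\tau(G,\alpha)\leq4c_2\,\omega(G,\alpha).
\end{equation}

\subsection{Products of Many Groups}

Any number of layers of weight $m$, lying in different coordinates, can be generated simultaneously in $O(m^2)$ steps. The difficulty is that the series of different coordinates have their heavy layers in different places. We align them by a dyadic placement, a device familiar from the succinct coding of trees \cite{JL}.

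\begin{prop}\label{prop:many}
Let $\Omega$ be a positive integer, and suppose that $\omega(G_i,\alpha_i)\leq\Omega$ for $1\leq i\leq n$. Let $K\leq\prod_iG_i$ be invariant under $\alpha=\prod_i\alpha_i$ and have subnormal projections. Then $\tau(K,\alpha)=O(\Omega^2)$, uniformly in $n$.
\end{prop}
\begin{proof}
For $1\leq t\leq\Omega$, let $\mu_t$ be twice the largest power of $2$ dividing $t$. Then
\begin{equation}\label{eq:dyadic}
\sum_{t=1}^\Omega\mu_t^2\leq\sum_{v\geq0:\ 2^v\leq\Omega}\frac{\Omega}{2^v}\,4^{v+1}\leq8\Omega^2.
\end{equation}
Fix $i$ and an optimal series of $G_i$. Assign to its layers, in order, consecutive disjoint intervals of $\{1,\dots,\Omega\}$ whose sizes are their weights. Place each layer at a point $t$ of its interval where $\mu_t$ is largest. That interval contains no multiple of $\mu_t$, so the weight is less than $\mu_t$. Inserting trivial layers at the unused points, we obtain series
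\[G_i=G_i^0\trianglerighteq G_i^1\trianglerighteq\dots\trianglerighteq G_i^\Omega=1\]
in which $G_i^{t-1}/G_i^t$ is a layer of weight $\mu_t$ for every $i$.

Put $K^t=K\cap\prod_iG_i^t$. The group $Q=K^{t-1}/K^t$ embeds in the product of the layers $Q_i=G_i^{t-1}/G_i^t$. As in Lemma \ref{lem:product}, its projections are subnormal. For $m=1,\dots,\mu_t$ in turn, pass to the kernel of the projection to all those periodic $Q_i$ on which $\alpha$ has order $m$. The quotient at step $m$ has generation time at most $m$, so these steps cost at most $\mu_t^2$ in total.

The remaining group $R$ lies in a product of semisimple $Q_i$ and has subnormal projections. It is semisimple by Lemma \ref{lem:goursat}(1). Let $Y$ be the product of an orbit of its simple factors. The kernel of each projection $Y\to Q_i$ is invariant and normal, so it is $1$ or $Y$. Some such projection is therefore injective, and its image is a subproduct of $Q_i$. Thus $\beta(Y)\leq\mu_t$, and $\tau(R)\leq4c_2\mu_t$ by Lemma \ref{lem:semisimple}.

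We conclude that $\tau(K^{t-1}/K^t)\leq(1+4c_2)\mu_t^2$. Now sum over $t$, using Lemma \ref{lem:tau}(3) and \eqref{eq:dyadic}.
\end{proof}

\begin{theorem}\label{thm:group}
Let $d_1\geq\dots\geq d_n$, and let $L\leq U(d_1)\times\dots\times U(d_n)$ be normalized by an element $w$ of this product. Then
\[\tau(L,\Ad_w)=O\Big(\sum_{i:\,d_i\geq i}d_i\Big).\]
\end{theorem}
\begin{proof}
We first prove the two bounds
\begin{equation}\label{eq:two}
\tau(L)=O(d_1+\dots+d_n)\qquad\text{and}\qquad\tau(L)=O(d_1^2).
\end{equation}
Let $\Gamma_i\leq U(d_i)$ be generated by the $i$th coordinates of $L$ and $w$, and choose $A_i\trianglelefteq\Gamma_i$ by Proposition \ref{prop:structure}. Put $N=L\cap\prod_iA_i$. Then $L/N$ embeds in $\prod_i\Gamma_i/A_i$ with normal projections. It satisfies the first bound by Lemma \ref{lem:product} and \eqref{eq:tauomega}, and the second by Proposition \ref{prop:many}.

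The unitary $w_i$ permutes the joint eigenspaces of $A_i$. Recording the eigenvalues embeds $N$ in a torus with at most $\sum_id_i$ coordinates, which $\Ad_w$ permutes in cycles of length at most $d_1$. Filter $N$ by taking all cycles of one length at a time. By Lemma \ref{lem:tau}, $\tau(N)$ is at most the sum of the distinct cycle lengths. This is at most $\min\{\sum_id_i,d_1^2\}$, which proves \eqref{eq:two}.

Let $h$ be the largest index with $d_h\geq h$. Then $d_i\leq h$ for $i>h$, and $h^2\leq d_1+\dots+d_h$. Apply the first bound of \eqref{eq:two} to the projection of $L$ to the first $h$ coordinates, and the second to the kernel of this projection.
\end{proof}

\section{The Multiplicative Index of Separable Channels}\label{sec:index}

\subsection{Example: Correlated Phases and Cyclic Shifts}

In the following channels each party applies a cyclic shift, and one shared random bit decides whether all of them first apply a diagonal unitary. The index is large because a sum of periodic sequences can vanish for a long time without vanishing identically. For two sequences this is the extremal case of the theorem of Fine and Wilf \cite{FW}.

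\begin{prop}\label{prop:example}
Let $I\subseteq\{1,\dots,n\}$ be nonempty, and let $2\leq m_i\leq d_i$ for $i\in I$. Let $Z$ be the set of complex numbers $\zeta\neq1$ with $\zeta^{m_i}=1$ for some $i\in I$. Then there is a mixture of two product unitaries with index at least $|Z|$.
\end{prop}
\begin{proof}
Put $r=|Z|$. Since Vandermonde matrices are invertible, there is a unique sequence $F(j)=\sum_{\zeta\in Z}c_\zeta\zeta^j$ with
\[F(0)=\dots=F(r-2)=0,\qquad F(r-1)=\pi.\]
It is real, because $Z$ is closed under conjugation. Assign each $\zeta$ to one $i$ with $\zeta^{m_i}=1$, write $\zeta^j=(\zeta^{j+1}-\zeta^j)/(\zeta-1)$, and take real parts. This gives real $m_i$-periodic sequences $f_i$ with
\[F(j)=\sum_{i\in I}\big(f_i(j+1)-f_i(j)\big).\]

For $i\in I$, choose orthonormal vectors $\xi_{i,j}\in\C^{d_i}$, indexed by $j$ modulo $m_i$. Define unitaries by $w_i\xi_{i,j}=\xi_{i,j+1}$ and $g_i\xi_{i,j}=e^{\mathrm{i}f_i(j)}\xi_{i,j}$, acting as the identity on the orthogonal complement. For $i\notin I$ put $w_i=g_i=1$. Let $w=\bigotimes_iw_i$, $g=\bigotimes_ig_i$ and
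\[\Psi=\tfrac12(\Ad_w+\Ad_{wg}),\qquad x=\Big(\bigotimes_{i\in I}\xi_{i,1}\xi_{i,0}^*\Big)\otimes1.\]
Conjugation by $g$ multiplies $w^jxw^{-j}$ by $e^{\mathrm{i}F(j)}$. By Lemma \ref{lem:mixed}, $x$ lies in $\M_{\Psi^{r-1}}$ but not in $\M_{\Psi^r}$.
\end{proof}

If the $m_i$ are distinct, then $|Z|\geq\sum_i\varphi(m_i)$, where $\varphi$ is Euler's function. With $d-1$ parties of dimension $d$ we obtain an index of at least $\sum_{m=2}^d\varphi(m)\sim3d^2/\pi^2$. So no bound linear in the local dimension holds for all separable channels.

\subsection{Arbitrary Local Dimensions}

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for all $n\geq1$ and $d_1\geq\dots\geq d_n\geq2$,
\[\frac1{256}\sum_{i:\,d_i\geq i}d_i\ \leq\ \ksep(d_1,\dots,d_n)\ \leq\ C\sum_{i:\,d_i\geq i}d_i.\]
In particular, the largest multiplicative index of a unital separable channel on $M_d^{\otimes n}$ has order $d\min\{n,d\}$.
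\end{theorem}
\begin{proof}
For the upper bound, Proposition \ref{prop:reduce} allows us to consider only a mixture of product unitaries $\Psi$. Regard its unitaries $u_s$ as elements of $\prod_iU(d_i)$, acting through the tensor product representation. Let $H$ be generated by the $u_s^{-1}u_t$, and let $\alpha$ be conjugation by $u_1^{-1}$. By Lemma \ref{lem:mixed}, $\M_{\Psi^k}$ is the commutant of the image of $H_k$. Hence
\begin{equation}\label{eq:kappatau}
\kappa(\Psi)\leq\max\{1,\tau(H_\infty,\alpha)\}.
\end{equation}
Here $\alpha(H_\infty)=H_\infty$, because $\alpha(H_\infty)$ is a subgroup of $H_\infty$ with the same dimension and number of components. Theorem \ref{thm:group} gives the upper bound.

For the lower bound, let $d\geq2$. The number of coprime pairs in $\{1,\dots,d\}^2$ is $1+2\sum_{m=2}^d\varphi(m)$. It is at least $d^2(1-\sum_pp^{-2})>d^2/2$, where $p$ runs over the primes. So $\sum_{m=2}^d\varphi(m)\geq d^2/8$. It follows that at least $d/16$ of the integers $m\in[2,d]$ satisfy $\varphi(m)\geq d/16$.

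Let $h$ be the largest index with $d_h\geq h$. For $i=1,\dots,\lceil h/16\rceil$ we can therefore choose, one after another, distinct integers $m_i\in[2,d_i]$ with $\varphi(m_i)\geq d_i/16$. Proposition \ref{prop:example} gives a channel of index at least
\[\frac1{16}\sum_{i\leq\lceil h/16\rceil}d_i\geq\frac1{256}\sum_{i\leq h}d_i.\qedhere\]
\end{proof}

\subsection{Qubit Channels}

Unitaries act on a qubit through $PU(2)=SO(3)$. A proper closed subgroup of $SO(3)$ either lies in the stabilizer of a line, which is a copy of $O(2)$, or is one of $\Alt(4)$, $\Sym(4)$ and $\Alt(5)$. The last two are maximal and have trivial centralizers. The normalizer of the Klein group $V_4$, and also that of $\Alt(4)$, is $\Sym(4)$.

\begin{prop}\label{prop:so3}
If a closed subgroup $L\leq SO(3)^n$ is normalized by $w\in SO(3)^n$, then $\tau(L,\Ad_w)\leq5$.
\end{prop}
\begin{proof}
Write $\alpha=\Ad_w$, and let $H$ be generating. Each projection $L_i$ is of one of the following types:
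\begin{itemize}
\item[(a)] $L_i$ is $SO(3)$ or $\Alt(5)$;
\item[(b)] $L_i$ is $\Alt(4)$ or $\Sym(4)$, and $w_i\in\Sym(4)$;
\item[(c)] $L_i=V_4$, and $w_i$ has order $3$;
\item[(d)] $L_i$ and $w_i$ lie in a common copy of $O(2)$.
\end{itemize}
The projection of $L$ to the coordinates of type (a) is semisimple, and its projection to the others is solvable. A subgroup that maps onto both is their whole product, as one sees from its derived series. So we may treat the two parts separately.

\emph{All coordinates have type (a).} By Lemma \ref{lem:goursat}(1), we may assume that $L=\prod_iL_i$. First let $n=1$. If $L=\Alt(5)$, then $H_4=L$, since $\ell(L)=4$. Suppose that $L=SO(3)$ and $H_4\neq L$. The strict increase gives $|H_3|\geq8$ and $|H_4|\geq16$. If $H_4$ were contained in a copy of $O(2)$, then $H_3$ would contain a rotation $g$ about its axis with $g^2\neq1$. The rotation $\alpha(g)\in H_4$ would have the same axis. This would put $w$, and hence $L$, inside $O(2)$. So $H_4$ is $\Sym(4)$ or $\Alt(5)$, and $H_5=L$. All automorphisms of $SO(3)$ are inner, so in every case only the identity automorphism of $L$ fixes $H_4$ pointwise.

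For general $n$, suppose that $H_5\neq L$. By Lemma \ref{lem:goursat}(2), its projection to some $L_i\times L_j$ is the graph of an isomorphism $\theta$. As $H_5$ contains $H_4$ and $\alpha(H_4)$, the maps $\theta\alpha_i$ and $\alpha_j\theta$ agree on the $i$th projection of $H_4$. They are therefore equal. The graph is then invariant, which is impossible because $H$ is generating.

\emph{No coordinate has type (a).} Let $V$ consist of the elements of $L$ whose coordinates of type (b) lie in $V_4$ and whose other coordinates are trivial. Then $L/V$ embeds in a product of copies of $\Sym(3)$, $O(2)$ and $V_4$. It has an invariant series with three quotients. The first lies in a product of groups of order two, with $\alpha=\id$. The second lies in a product of circles and groups of order three, with $\alpha^2=\id$. The third lies in the coordinates of type (c), where $\alpha^2(v)=v\alpha(v)$. Hence $\tau(L/V)\leq1+2+2$, and $H_5V=L$.

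Suppose that $H_5\neq L$. Then $H_5\cap V$ is a proper $L$-submodule of $V$. Choose a maximal submodule $W$ containing it, and put $B=H_5W$. Thus $BV=L$ and $B\cap V=W$. The Klein group $U_i$ in a coordinate of type (b) is an irreducible $L$-module, and $V\leq\bigoplus_iU_i$. So $U=V/W$ is isomorphic to one of the $U_i$. Let $J$ be the set of coordinates of type (b) with $U_i\cong U$, and let $N$ be the kernel of the projection of $L$ to $J$.

We claim that $N\subseteq B$. The group $L$ acts on the four cosets of $B$ as an affine group of $U$, namely $\Alt(4)$ or $\Sym(4)$. The only nontrivial abelian normal subgroup of this image is the translation group $U$. Taking the coordinates outside $J$ one at a time gives a series of $N$ by closed normal subgroups of $L$. Each quotient in it is a closed subgroup of the circle or a module $U_i\not\cong U$, so none of them maps equivariantly onto $U$. If $N$ acted nontrivially on the cosets, the last term of the series to act nontrivially would have abelian normal image, and would give such a map. This proves the claim, and so $H_5N\neq L$.

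On the other hand, $\tau(L/N)\leq5$. Indeed, the image of $L$ in $GL(U)$ is $\Alt(3)$ or $\Sym(3)$, which has length at most $2$. The kernel of the action of $L/N$ on $U$ is $(L/N)\cap\prod_{i\in J}U_i$. For $i\in J$, the permutation $w_i$ is odd exactly when $\alpha$ inverts the elements of order three in this image. So all these $w_i$ have the same parity, and either $\alpha^2$ or $\alpha^3$ is the identity on $\prod_{i\in J}U_i$. Thus $\tau(L/N)\leq2+3$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:qubit}
A unital separable channel on $M_2^{\otimes n}$ has multiplicative index at most $6$, and this value is attained for every $n\geq5$. If all the components $\Phi_{s,i}$ are unital, the index is at most $5$, and this value is attained for every $n\geq4$.
\end{theorem}
\begin{proof}
Unital qubit channels are mixtures of unitary conjugations \cite{LaS}. So for unital components the bound follows from Proposition \ref{prop:so3} and \eqref{eq:kappatau}, which also holds with the groups taken in $PU(2)^n$.

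In general, let $I$ be the set of $i$ with $\A_{1,i}\neq\C1$. For $i\in I$, choose a rank one projection $p\in\A_{1,i}$. By Lemma \ref{lem:slice}, $p$ lies in the image of the multiplicative domain of $\Phi_{s,i}^*$. Hence $p=\Phi_{s,i}^*(q)$ for a projection $q$, necessarily of rank one. Then $\Tr(\Phi_{s,i}(p)q)=1$, so $\Phi_{s,i}(p)=q$. Likewise $\Phi_{s,i}(1-p)=1-q$, and $\Phi_{s,i}$ is unital.

Let $E$ be the identity on the qubits in $I$ and the completely depolarizing channel on the others. Its range contains $\M_\Phi$, and $E\Phi=E\Phi E$ is separable with unital components. Lemma \ref{lem:compress} gives $\kappa(\Phi)\leq5+1$.

For the examples, let $R\in SO(3)$ send $v_0=(0,1,1)/\sqrt2$ to $v_1=(1,0,0)$, and $v_1$ to $v_2=(0,1,0)$. Put $v_j=R^jv_0$. Since $\langle v_j,v_{j+1}\rangle=0$ and $\langle v_j,v_{j+2}\rangle=1/\sqrt2$, we have, for some choice of signs,
\[v_3=(1,0,\pm1)/\sqrt2,\qquad v_4=(\pm\tfrac12,\tfrac1{\sqrt2},\pm\tfrac12).\]
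The half-turns about $v_0,\dots,v_3$ permute the coordinate axes. The half-turn about $v_4$ does not, as its first diagonal entry is $-1/2$.

Choose $g,w\in SU(2)$ representing the half-turn about $v_0$ and the rotation $R^{-1}$. Then $w^{-j}gw^j$ represents the half-turn about $v_j$. With $\sigma_1,\sigma_2,\sigma_3$ the Pauli matrices, put
\[u_1=w^{\otimes4},\quad u_2=(wg)^{\otimes4},\quad\Psi=\tfrac12(\Ad_{u_1}+\Ad_{u_2}),\quad z=\sigma_1^{\otimes4}+\sigma_2^{\otimes4}+\sigma_3^{\otimes4}.\]
A rotation applied to all four qubits fixes $z$ exactly when it preserves the form $t_1^4+t_2^4+t_3^4$, that is, when it permutes the coordinate axes. By Lemma \ref{lem:mixed}, $z\in\M_{\Psi^4}\setminus\M_{\Psi^5}$. So $\kappa(\Psi)=5$.

Now let a fifth party overwrite its qubit with the shared random bit:
\[\Phi(x\otimes y)=\frac{\Tr y}{2}\sum_{s=1}^2u_sxu_s^*\otimes p_s,\]
where $p_1,p_2\in M_2$ are orthogonal rank one projections. This channel is separable and unital. It preserves $\|x\otimes1\|_2$ for every $x$, and $\Phi^{k+1}(x\otimes1)=\Phi(\Psi^k(x)\otimes1)$. Hence $z\otimes1\in\M_{\Phi^5}\setminus\M_{\Phi^6}$, and $\kappa(\Phi)=6$. For larger $n$, tensor these examples with identity channels.
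\end{proof}

\section{Applications}\label{sec:applications}

Jaques and Rahaman constructed channels on $M_D$ of index $D$ and $D-1$, from entanglement breaking maps and Schur multipliers, and showed that they are not tensor products \cite[Sections 3.2--3.4]{JR}. We can now also exclude mixtures of tensor products, unless one subsystem has dimension comparable to $D$.

\begin{corollary}
There is an absolute constant $r_0$ with the following property. Let $\Phi$ be a unital channel on $M_D$ with $\kappa(\Phi)\geq D-1$. Then $\Phi$ is not separable for any unitary identification $\C^D\cong\C^{d_1}\otimes\dots\otimes\C^{d_n}$ with $D/\max_id_i\geq r_0$. If $D=2^n$ with $n\geq3$, it is not separable for any identification with $n$ qubits.
\end{corollary}
\begin{proof}
We may assume that $d_1\geq\dots\geq d_n\geq2$. Put $r=D/d_1$, so that $n\leq1+\log_2r$. By Theorem \ref{thm:main}, a unital separable channel has index at most $Cnd_1\leq CD(1+\log_2r)/r$. This is less than $D/2$ for large $r$. The second statement follows from Theorem \ref{thm:qubit}, since $2^n-1>6$.
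\end{proof}

Recall that a unital channel is primitive if $\Phi^k(x)\to\Tr(x)1/D$ for all $x$. A quantum Wielandt inequality bounds the first power of such a channel that maps every state to an invertible one. The general bounds, such as $2(D-1)^2$ in \cite{R2}, are quadratic in $D$. The rank argument of \cite{R2}, combined with our results, gives a bound for separable channels that is linear in $D$ when the local dimension is fixed.

\begin{corollary}
Let $\Phi$ be a primitive unital separable channel on $M_d^{\otimes n}$. Then $\Phi^k(x)$ is invertible for every nonzero $x\geq0$ and every $k\geq Cd\min\{n,d\}(d^n-1)$. For $d=2$ it suffices that $k\geq6(2^n-1)$.
\end{corollary}
\begin{proof}
Put $\kappa=\kappa(\Phi)$. Primitivity gives $\M_{\Phi^\kappa}=\C1$. Let $p\neq0,1$ be a projection and $y=\Phi^\kappa(p)$. Then $0\leq y\leq1$, $\Tr y=\rank p$ and $\|y\|_2<\|p\|_2$, so $\rank y>\rank p$. Passing to support projections, we see that $\Phi^\kappa$ increases the rank of every nonzero singular positive matrix. A unital channel keeps invertible positive matrices invertible, so $\kappa(d^n-1)$ steps suffice. Now apply Theorems \ref{thm:main} and \ref{thm:qubit}.
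\end{proof}

\begin{thebibliography}{99}

\bibitem{BKK} C. B\'eny, A. Kempf and D. W. Kribs, \emph{Generalization of quantum error correction via the Heisenberg picture}, Phys. Rev. Lett. \textbf{98} (2007), 100502.

\bibitem{BLS} T. C. Burness, M. W. Liebeck and A. Shalev, \emph{The length and depth of compact Lie groups}, Math. Z. \textbf{294} (2020), 1457--1476. arXiv:1805.09893.

\bibitem{CST} P. J. Cameron, R. Solomon and A. Turull, \emph{Chains of subgroups in symmetric groups}, J. Algebra \textbf{127} (1989), 340--352.

\bibitem{Choi} M.-D. Choi, \emph{A Schwarz inequality for positive linear maps on $C^*$-algebras}, Illinois J. Math. \textbf{18} (1974), 565--574.

\bibitem{CJK} M.-D. Choi, N. Johnston and D. W. Kribs, \emph{The multiplicative domain in quantum error correction}, J. Phys. A \textbf{42} (2009), 245303.

\bibitem{Collins} M. J. Collins, \emph{Bounds for finite primitive complex linear groups}, J. Algebra \textbf{319} (2008), 759--776.

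\bibitem{FGRT} O. Fawzi, L. Gao, M. Rahaman and M. Taheri, \emph{Fast convergence of dynamic capacities of GNS-symmetric quantum channels}, arXiv:2605.15953.

\bibitem{FW} N. J. Fine and H. S. Wilf, \emph{Uniqueness theorems for periodic functions}, Proc. Amer. Math. Soc. \textbf{16} (1965), 109--114.

\bibitem{GMPS} S. Guest, J. Morris, C. E. Praeger and P. Spiga, \emph{On the maximum orders of elements of finite almost simple groups and primitive permutation groups}, Trans. Amer. Math. Soc. \textbf{367} (2015), 7665--7694. arXiv:1301.5166.

\bibitem{JR} S. Jaques and M. Rahaman, \emph{Spectral properties of tensor products of channels}, J. Math. Anal. Appl. \textbf{465} (2018), 1134--1158. arXiv:1710.00427.

\bibitem{JK} N. Johnston and D. W. Kribs, \emph{Generalized multiplicative domains and quantum error correction}, Proc. Amer. Math. Soc. \textbf{139} (2011), 627--639. arXiv:1004.5112.

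\bibitem{JL} M. Jurdzi\'nski and R. Lazi\'c, \emph{Succinct progress measures for solving parity games}, Proc. 32nd ACM/IEEE Symposium on Logic in Computer Science, 2017.

\bibitem{KL} P. Kleidman and M. Liebeck, \emph{The Subgroup Structure of the Finite Classical Groups}, Cambridge University Press, 1990.

\bibitem{Kribs} D. W. Kribs, \emph{Quantum channels, wavelets, dilations and representations of $\mathcal O_n$}, Proc. Edinb. Math. Soc. \textbf{46} (2003), 421--433.

\bibitem{KS} D. W. Kribs and R. W. Spekkens, \emph{Quantum error-correcting subsystems are unitarily recoverable subsystems}, Phys. Rev. A \textbf{74} (2006), 042329.

\bibitem{LaS} L. J. Landau and R. F. Streater, \emph{On Birkhoff's theorem for doubly stochastic completely positive maps of matrix algebras}, Linear Algebra Appl. \textbf{193} (1993), 107--127.

\bibitem{LS} V. Landazuri and G. M. Seitz, \emph{On the minimal degrees of projective representations of the finite Chevalley groups}, J. Algebra \textbf{32} (1974), 418--443.

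\bibitem{R1} M. Rahaman, \emph{Multiplicative properties of quantum channels}, J. Phys. A \textbf{50} (2017), 345302. arXiv:1701.06205.

\bibitem{R2} M. Rahaman, \emph{A new bound on quantum Wielandt inequality}, IEEE Trans. Inform. Theory \textbf{66} (2020), 147--154.

\bibitem{SRD} S. Singh, M. Rahaman and N. Datta, \emph{Zero-error communication under discrete-time Markovian dynamics}, arXiv:2402.18703.

\end{thebibliography}

\end{document}
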